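# A short proof of the Baik–Liu limit theorems for TASEP on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Liu found the limiting laws of tagged particles and currents for TASEP on a ring in the relaxation time scale, for flat and step initial conditions. We give a short, self-contained proof that treats both initial conditions together. It uses no transition probabilities and no cancellations between asymptotic expansions. It requires only that the numbers of particles and of holes tend to infinity, so the density may tend to 0 or 1.

## 1. Introduction

### 1.1 The theorem

A ring of $L$ sites carries $N\ge2$ particles and $M=L-N\ge2$ holes. Put
$$\rho=N/L,\qquad \chi=\rho(1-\rho),\qquad \nu=\sqrt{\chi L},\qquad\text{so that}\qquad \nu^{-2}=N^{-1}+M^{-1}.$$
We lift the particles to $\mathbb Z$ and label them from right to left, so that $X_{j+1}<X_j$ and $X_{j+N}=X_j-L$ for $j\in\mathbb Z$. Each class of labels modulo $N$ has an independent rate-one Poisson clock. When it rings, the particles of that class move one step to the right, provided the target sites are empty.

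The two initial conditions are $X_j(0)=-dj$ for $1\le j\le N$, where either $d=1$ (**step**) or $d=L/N$ is an integer (**flat**).

The limit laws are those of [BL18, §4]. For $0<|z|<1$ let
$$A_1=-\frac{\mathrm{Li}_{3/2}(z)}{\sqrt{2\pi}},\qquad A_2=-\frac{\mathrm{Li}_{5/2}(z)}{\sqrt{2\pi}},\qquad B=\frac1{4\pi}\int_0^z\mathrm{Li}_{1/2}(y)^2\,\frac{dy}y,$$
and let $S_z=\{\xi: e^{-\xi^2/2}=z,\ \Re\xi<0\}$. For $\xi\in S_z$, integrating along a horizontal ray, put
$$h(\xi)=-\frac1{\sqrt{2\pi}}\int_{-\infty}^{\xi}\mathrm{Li}_{1/2}(e^{-\omega^2/2})\,d\omega,\qquad \Psi_j(\xi)=-\frac{\tau\xi^3}3+x\xi+j\,h(\xi).$$
Define two kernels on $S_z$ by
$$K_1(\xi,\xi')=\frac{e^{\Psi_1(\xi)+\Psi_1(\xi')}}{\xi(\xi+\xi')},\qquad K_2(\xi,\xi')=\sum_{\eta\in S_z}\frac{e^{\Psi_2(\xi)+\Psi_2(\eta)+\gamma(\xi^2-\eta^2)/2}}{\xi\eta(\xi+\eta)(\eta+\xi')},$$
and set
$$F_1(x;\tau)=\oint \frac{e^{xA_1+\tau A_2+B}}{(1-z)^{1/4}}\det(I-K_1)\frac{dz}{2\pi iz},$$
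$$F_2(x;\tau,\gamma)=\oint e^{xA_1+\tau A_2+2B}\det(I-K_2)\frac{dz}{2\pi iz}.$$
The determinants are Fredholm series. The integrands are analytic in $0<|z|<1$, and we always integrate over $|z|=1/4$.

The function $F_2$ has period 1 in $\gamma$, because $e^{(\xi^2-\eta^2)/2}=1$ on $S_z$. It is also even in $\gamma$. Indeed, $K_2=\mathsf H_\gamma \mathsf H_{-\gamma}$ with $\mathsf H_\gamma(\xi,\eta)=e^{\Psi_2(\xi)+\gamma\xi^2/2}/(\xi(\xi+\eta))$, and the two factors may be exchanged in the determinant.

**Theorem 1.** *Take any sequence of rings with $N,M\to\infty$, together with times $t$ and integers $n,a$. Put*
$$\tau_L=\frac{t\nu}{L^2},\qquad \gamma_L=\frac{a-(1-2\rho)t}{L},\qquad x_L=\frac{\chi t-n-\rho a}{\nu},\tag{1}$$
*and assume that $\tau_L\to\tau\in(0,\infty)$ and $x_L\to x\in\mathbb R$.*

1. *In the flat case, $\mathbb P(X_n(t)\ge a)\to F_1(x;\tau)$.*
2. *In the step case, if $\gamma_L\to\gamma$ modulo 1, then $\mathbb P(X_n(t)\ge a)\to F_2(x;\tau,\gamma)$.*

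This contains all four limit theorems of [BL18], namely Theorems 3.1–3.4. Section 6 gives the substitutions.

### 1.2 Previous work and what is new

Baik and Liu [BL18] proved these limit theorems for densities bounded away from 0 and 1. Prolhac [P16] independently gave a non-rigorous derivation at density $1/2$.

The results were extended to multipoint laws and general initial data in [BL19, BL21, BLL26], under the same density restriction. Those proofs also rest on formulas obtained by summing transition probabilities. Aggarwal, Corwin and Schmid [ACS26] obtain periodic scaling limits by gluing directed landscapes. That method takes the full-space theory as input and does not itself produce the formulas for $F_1$ and $F_2$.

The main contribution here is a simpler proof. It keeps the outline of [BL18]: write the probability in terms of Bethe roots, split the roots into two groups, and take a limit. The long steps are removed or replaced as follows.

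| In [BL18] | Here |
|---|---|
| Transition probability and summation over configurations (§§5–6) | Not needed: the one-point formula is checked directly (§2) |
| Separate Cauchy-determinant expansions for flat and step (§7) | One matrix factorization (§3) |
| Fourth-order expansions in which divergent terms cancel (Lemmas 8.3, 8.7) | The exact identity (10) and dominated convergence |
| Asymptotics of a double contour integral (Lemma 8.2(c)) | The algebraic identity (17) |
| Separate estimates for near and far roots (Lemmas 8.4, 8.8) | One inequality valid for all roots (Lemma 5) |
| Quantitative matching of roots (Lemma 8.1) | The theorems of Hurwitz and Jensen |

Only textbook complex analysis and linear algebra are used. As far as I know, the extension to densities tending to 0 or 1 is new.

Several ideas come from earlier work.

- Proposition 2 is a form of [BL18, Proposition 6.1], with a different proof. Writing sums over roots as contour integrals is also from [BL18].
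- The eigenfunctions in §2 are the usual Bethe eigenfunctions; see [GS92, P20].
- Checking a TASEP formula through the backward equation was done on the line in [NQR20].
- A general identity of the type in §3 appears in [BL21].
- Labels are chosen along the characteristic, as in [BL19, BLL26].
- Expressing products of roots as exponentials of integrals in $z$ is an idea of Prolhac [P20].

## 2. The one-point formula

Let $\phi(w)=w^N(1-w)^M$. For $0<|z|<1$ put $Z=z\phi(\rho)$, and call the $L$ solutions of $\phi(w)=Z$ the *roots*. They are simple, since $\phi'$ vanishes only at $0,\rho,1$. Writing a dot for $z\,d/dz$, each root satisfies
$$\dot w=\frac{\phi(w)}{\phi'(w)}=\frac{w(1-w)}{L(\rho-w)}.\tag{2}$$
Put $m=n+a$. For a configuration $X$, define
$$f(w)=w^n(1-w)^{-m}e^{-tw},\qquad c_j(w)=w^{-j}(1-w)^{X_j+j}.$$
On the roots we have $c_{j-N}=Zc_j$.

**Proposition 2.** *For every initial configuration $X$,*
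$$\mathbb P(X_n(t)\ge a)=\oint D_t(X)\frac{dz}{2\pi iz},\qquad D_t(X)=\det\Big[\sum_{\text{roots }w}c_{n+1-i}(w)\,\dot wf(w)\,w^{-j}\Big]_{i,j=1}^N .$$

*Proof.* **Reduction to $t=0$.** For roots $w_1,\dots,w_N$ let $\Omega(X)=\det[c_{n+1-i}(w_j)]$. Increasing $X_k$ by one adds $-wc_k$ to the row $c_k$. If particle $k$ is blocked, then $wc_k=c_{k-1}$ is a multiple of another row, so this operation leaves $\Omega$ unchanged.

We may therefore ignore the exclusion rule when applying the generator $\mathcal L$ to $\Omega$. Summing over the rows gives
$$\mathcal L\Omega=-(w_1+\dots+w_N)\,\Omega.$$
The state $X(t)$ results from a Poisson$(Nt)$ number of steps of the Markov kernel $I+\mathcal L/N$, and $\Omega$ grows at most exponentially in the number of steps. Hence $\mathbb E\,\Omega(X(t))=e^{-t\sum w_j}\Omega(X)$.

Expanding $D_t$ multilinearly in its columns gives $D_t(X)=\mathbb E\,D_0(X(t))$. The growth bound is uniform on $|z|=1/4$, so by Fubini's theorem it suffices to treat $t=0$.

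**The case $t=0$.** Let $\lambda_i=X_{n+1-i}+1-i-a$. Then
$$\lambda_1=X_n-a,\qquad \lambda_1\le\dots\le\lambda_N\le\lambda_1+M.$$
Put $g(w)=w^{i-j-1}(1-w)^{\lambda_i}$. By (2), the $(i,j)$ entry is the sum of the residues of $g\phi/(\phi-Z)$ at the roots. This function has no pole at 0, so the entry equals
$$\Big(\oint_{\text{large circle}}-\oint_{\text{small circle about }1}\Big)\frac{g\phi}{\phi-Z}\,\frac{dw}{2\pi i}.$$
In particular, $D_0$ extends analytically to all $z\ne0$.

If $\lambda_1\ge0$, the second integral vanishes. The first is analytic at $z=0$, where it equals $\operatorname{Res}_0g$. These residues form a triangular matrix with unit diagonal. So the constant Laurent coefficient of $D_0$ is 1.

If $\lambda_1<0$, then $g/\phi=O(w^{-3})$ at infinity. The first integral therefore equals $\oint g\,dw/2\pi i$. This is independent of $z$, and it vanishes for $i=1$ because then $g=O(w^{-2})$. The second integral tends to 0 as $z\to\infty$. Thus $D_0\to0$ as $z\to\infty$, and its constant Laurent coefficient is 0. ∎

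## 3. Factoring the determinant

On the line $\Re w=\rho$ we have $|\phi(w)|\ge\phi(\rho)>|Z|$, so no root lies on it. As $z\to0$, $N$ roots tend to 0 and $M$ roots tend to 1. The roots therefore split into a set $V$ of $N$ roots with $\Re v<\rho$ and a set $U$ of $M$ roots with $\Re u>\rho$. The letters $v$ and $u$ always range over these sets.

Put
$$Q(w)=\prod_v\Big(1-\frac vw\Big),\qquad R(w)=\prod_u\frac{u-w}{1-w}.$$
Then $QR=1-Z/\phi$, and hence $Q'(v)R(v)=1/\dot v$. The partial fraction expansion of $w^{-j}/Q(w)$ gives
$$u^{-j}=\sum_vT(u,v)\,v^{-j}\quad(1\le j\le N),\qquad T(u,v)=\frac{Q(u)R(v)\,\dot v}{u-v}.\tag{3}$$
For both initial conditions there is also a matrix $Y$ such that
$$c_j(u)=\sum_vY(u,v)\,c_j(v)\qquad(j\in\mathbb Z).\tag{4}$$

- **Step.** Here $c_j=w^{-j}$ for $1\le j\le N$, and $c_{j-N}=Zc_j$. So we take $Y=T$.
- **Flat.** Here $c_j=\psi^{-j}$, where $\psi(w)=w(1-w)^{d-1}$ and $\psi^N=\phi$. The root count above, applied to $\psi$, shows that each $N$th root of $Z$ has exactly one $\psi$-preimage in $V$. So we take $Y(u,v)=\mathbf 1\{\psi(u)=\psi(v)\}$.

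**Proposition 3.** *We have $D_t=\Pi\, G\,\det(I+K)$, where $K$ is the $U\times U$ matrix*
$$K(u,u')=\sum_v\frac{f(u)}{f(v)}\,\frac{Q(u)R(v)\,\dot u}{u-v}\,Y(u',v)\tag{5}$$
*and $\Pi=\prod_uu^{-n}\prod_v(1-v)^{-m}e^{-tv}$. The factor $G$ satisfies*
$$G_{\rm step}=E:=\prod_{u,v}\frac{u(1-v)}{u-v},\qquad G_{\rm flat}^2=\frac{E}{Q(1)^{d-2}\,Q(\rho)}.\tag{6}$$
*In both cases $G$ is continuous in $z$ and tends to 1 as $z\to0$.*

*Proof.* Let $\mu_U$ and $\mu_V$ be the diagonal matrices with entries $\dot wf(w)$ on $U$ and on $V$. By (3) and (4), the matrix in Proposition 2 is
$$[c_{n+1-i}(v)]_{i,v}\ \big(\mu_V+Y^{\mathsf T}\mu_UT\big)\ [v^{-j}]_{v,j}.$$
By Sylvester's identity, the middle factor has determinant
$$\det\mu_V\cdot\det(I+\mu_UT\mu_V^{-1}Y^{\mathsf T})=\det\mu_V\cdot\det(I+K).$$

Let $W_n$ be the determinant of the first factor. A cyclic shift of rows gives $W_{n-1}=(-1)^{N-1}ZW_n$. Vieta's formula gives
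$$(-1)^{N-1}Z=\prod_uu\prod_vv.\tag{7}$$
Hence $W_n\prod_vf(v)=W_0\,\Pi$.

Write $\Delta$ for the Vandermonde determinant. The last factor satisfies
$$\Delta(V)\det[v^{-j}]=\prod_v\Big(v^{-N}\prod_{v'\neq v}(v-v')\Big)=\prod_vQ'(v)=\prod_v\frac1{\dot vR(v)}.$$
The factorization therefore holds with
$$G=\frac{W_0}{\Delta(V)\prod_vR(v)}.$$

In the step case, $W_N=\Delta(V)\prod v^{-N}$. By (7), $W_0=\Delta(V)\prod u^N$, and so $G=E$.

In the flat case, $W_0=\Delta(\psi(V))$, and the numbers $\psi(v)$ are the zeros of $y^N-Z$. Taking the ratio of the two discriminants and using (2),
$$\frac{W_0^2}{\Delta(V)^2}=\prod_v\frac{N\psi(v)^{N-1}}{v^NQ'(v)}=\prod_v\frac{(1-v)^{M-d+2}\,R(v)}{1-v/\rho}.$$
Also $\prod(1-v)^M=Z^N\prod v^{-N}=\prod u^N$ by (7). This gives (6).

Finally, $G$ is symmetric in $U$ and in $V$, hence continuous in $z$. It tends to 1 as $z\to0$, because $v\to0$, $u\to1$ and $\psi'(0)=1$. ∎

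## 4. The limit of the scalar factor

From now on we assume the hypotheses of Theorem 1 and take $N$ and $M$ large. The constants $c,C>0$ do not depend on $L$, on $z$, or on the root considered.

### 4.1 Scaling

The substitution $(n,a)\mapsto(n+N,a-L)$ preserves the probability, $\tau_L$ and $x_L$, and it lowers $\gamma_L$ by 1. In the flat case, $(n,a)\mapsto(n+1,a-d)$ also preserves these three quantities, and it lowers $\gamma_L$ by $1/N$. **We may therefore assume that $\gamma_L\to\gamma$ in $\mathbb R$, with $\gamma=0$ in the flat case.**

Put $\sigma=\nu/L$ and $\hat w=(\rho-w)/\sigma$. The roots are the solutions of $\Phi(\hat w)=z$, where
$$\Phi(\xi)=\frac{\phi(\rho-\sigma\xi)}{\phi(\rho)}=\Big(1-\frac{\nu\xi}N\Big)^N\Big(1+\frac{\nu\xi}M\Big)^M\longrightarrow e^{-\xi^2/2}\tag{8}$$
locally uniformly. With $w=\rho-\sigma\xi$, substitution into (2) and into $f'/f=n/w+m/(1-w)-t$ gives the exact identities
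$$\dot w=\frac{w(1-w)}{\chi}\cdot\frac\sigma\xi,\tag{9}$$
$$\frac{d}{d\xi}\log f(w)=\frac{\chi}{w(1-w)}\,\big(x_L+\gamma_L\xi-\tau_L\xi^2\big).\tag{10}$$
The factor $w(1-w)/\chi=(1-\nu\xi/N)(1+\nu\xi/M)$ tends to 1 locally uniformly. It has modulus at least 1 when $\xi$ is imaginary.

Let $k=\min(N,M)$, so that $\nu^2\le k\le2\nu^2$. For real $s,y$ with $|s|\le1$, the product in (8) gives
$$|\Phi(s+iy)|\ge\Phi(s)\Big(1+\frac{y^2}{8k}\Big)^{k/2}\ge\frac35\Big(1+\frac{y^2}{32}\Big)^2,$$
where we used $e^{-1/2}>3/5$. So for $|z|\le1/2$ every root has $|\Re\hat w|>1$. Moreover, on the strip $|\Re\omega|\le1$,
$$\Lambda_L(\omega):=\log\Big(1-\frac z{\Phi(\omega)}\Big)\to\Lambda(\omega):=\log\big(1-ze^{\omega^2/2}\big),\qquad |\Lambda_L(\omega)|\le\frac C{1+|\omega|^4},\tag{11}$$
uniformly in $|z|\le1/2$. This bound justifies all the limits of integrals in the next proof. Vertical lines are oriented upward.

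### 4.2 Products over the roots

**Lemma 4.** *Uniformly on $|z|=1/4$,*
$$\Pi\to e^{xA_1+\tau A_2},\qquad G_{\rm step}\to e^{2B},\qquad G_{\rm flat}\to e^B(1-z)^{-1/4}.$$
*The functions $Q(\rho-\sigma\xi)$ and $R(\rho+\sigma\xi)$ are uniformly bounded on $\Re\xi\le0$. They converge there uniformly to a continuous function that equals $e^{h(\xi)}$ on $S_z$.*

*Proof.* Let $|b-\rho|\le\sigma$. Let $g$ be analytic with bounded derivative on $\Re w\le b$ in the first formula below, and on $\Re w\ge b$ in the second. Apply the residue theorem to $g\,d\log(1-Z/\phi)$ in that half-plane and integrate by parts. This gives
$$\begin{aligned}\sum_v\big(g(v)-g(0)\big)&=-\int_{\Re w=b}g'(w)\Lambda_L(\hat w)\frac{dw}{2\pi i},\\ \sum_u\big(g(u)-g(1)\big)&=\int_{\Re w=b}g'(w)\Lambda_L(\hat w)\frac{dw}{2\pi i}.\end{aligned}\tag{12}$$
We evaluate the limiting integrals using
$$\Lambda(\omega)=-\sum_{j\ge1}\frac{z^j}je^{j\omega^2/2},\qquad \int e^{j\omega^2/2-s\omega}\frac{d\omega}{2\pi i}=\frac{e^{-s^2/(2j)}}{\sqrt{2\pi j}},\tag{13}$$
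valid on any vertical line in the strip. In particular, the integrals of $\Lambda$, $\omega\Lambda$ and $\omega^2\Lambda$ against $d\omega/2\pi i$ are $A_1$, $0$ and $-A_2$.

**The factor $\Pi$.** Use (12) with $b=\rho$, taking $g=-m\log(1-w)-tw$ on $V$ and $g=-n\log w$ on $U$. By (10),
$$\log\Pi=\int_{\Re\omega=0}\frac{x_L+\gamma_L\omega-\tau_L\omega^2}{(1-\nu\omega/N)(1+\nu\omega/M)}\,\Lambda_L(\omega)\frac{d\omega}{2\pi i}\ \longrightarrow\ xA_1+\tau A_2 .$$

**The functions $Q$ and $R$.** Use (12) with $b=\rho\mp\sigma$ and $g$ a logarithm. For $\Re\xi\le0$ we get
$$\begin{aligned}\log Q(\rho-\sigma\xi)&=\int_{\Re\omega=1}\frac{\Lambda_L(\omega)}{\omega-\xi}\frac{d\omega}{2\pi i},\\ \log R(\rho+\sigma\xi)&=\int_{\Re\omega=1}\frac{\Lambda_L(-\omega)}{\omega-\xi}\frac{d\omega}{2\pi i}.\end{aligned}\tag{14}$$
These logarithms are analytic in $|z|<1/2$ and vanish at $z=0$. Since $|\omega-\xi|\ge1$, both are uniformly bounded, and both converge uniformly to
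$$\int_{\Re\omega=1}\frac{\Lambda(\omega)}{\omega-\xi}\frac{d\omega}{2\pi i}=-\sum_{j\ge1}\frac{z^j}{\sqrt{2\pi j}}\int_0^\infty e^{j(\xi r-r^2/2)}\,dr.\tag{15}$$
For this equality, insert $(\omega-\xi)^{-1}=j\int_0^\infty e^{jr(\xi-\omega)}dr$ into the $j$th term and use (13).

If $z=e^{-\xi^2/2}$, then (15) equals
$$-\frac1{\sqrt{2\pi}}\int_0^\infty\mathrm{Li}_{1/2}\big(e^{-(\xi-r)^2/2}\big)\,dr=h(\xi).$$
At $\xi=0$ it equals $\frac12\log(1-z)$, which is therefore the limit of $\log Q(\rho)$.

Taking $\xi=-M/\nu$ in the first line of (14) and $\xi=-N/\nu$ in the second also gives
$$\frac M\nu\log Q(1)\to A_1,\qquad \frac N\nu\log R(0)\to A_1.\tag{16}$$
This convergence is uniform on $|z|\le1/2$, so the $z$-derivatives converge uniformly on $|z|\le1/4$.

**The factor $G$.** By (2), the logarithmic derivative of each factor of $E$ splits into a function of $u$ times a function of $v$:
$$\frac{\dot u}u-\frac{\dot v}{1-v}-\frac{\dot u-\dot v}{u-v}=-\frac{v(1-u)}{L(\rho-u)(\rho-v)}=L\cdot\frac{\dot u}u\cdot\frac{-\dot v}{1-v}.\tag{17}$$
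Sum over $u$ and $v$. Since $R(0)=\prod u$, $Q(1)=\prod(1-v)$ and $L=NM/\nu^2$, (16) gives
$$\partial_z\log E=Lz\,\partial_z\log R(0)\;\partial_z\log Q(1)\ \longrightarrow\ zA_1'(z)^2=2B'(z).$$
Integrating from $z=0$, where $E=1$, we obtain $\log E\to2B$.

In the flat case $0\le d-2\le M/N$, so $(d-2)\log Q(1)=O(\nu/N)\to0$ by (16). The last sentence of Proposition 3 fixes the sign of the square root in (6). Hence
$$G_{\rm flat}=\exp\tfrac12\big(\log E-(d-2)\log Q(1)-\log Q(\rho)\big)\ \longrightarrow\ e^B(1-z)^{-1/4}.\qquad∎$$

## 5. The limit of the determinant

In this section $|z|=1/4$.

**Lemma 5.** *For all $u\in U$ and $v\in V$,*
$$|f(u)/f(\rho)|\le Ce^{-c|\hat u|^2},\qquad |f(\rho)/f(v)|\le Ce^{-c|\hat v|^2}.$$

*Proof.* Solving (1) gives
$$n=\rho^2t-\gamma_LN-x_L\nu,\qquad m=(1-\rho)^2t+\gamma_LM-x_L\nu.\tag{18}$$
The map $w\mapsto1-w$ exchanges $(N,n,U)$ with $(M,m,V)$, changes the sign of $\gamma_L$, and inverts $f/f(\rho)$. So it suffices to treat $u$.

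We use the distances from $u$ to 0 and to 1 as coordinates:
$$|u|=\rho e^\alpha,\qquad |1-u|=(1-\rho)e^{-\beta}.$$
The identities $2\Re u=1+|u|^2-|1-u|^2$ and $|u-\rho|^2=(1-\rho)|u|^2+\rho|1-u|^2-\chi$ become
$$\begin{aligned}2(\Re u-\rho)&=\rho^2(e^{2\alpha}-1)-(1-\rho)^2(e^{-2\beta}-1),\\ |\hat u|^2&=N(e^{2\alpha}-1)+M(e^{-2\beta}-1).\end{aligned}\tag{19}$$
The root equation gives $M\beta=N\alpha+\log4$. Since $\Re u>\rho$, we have $\alpha>0$, and hence $\beta>0$. Then $\rho(1+\alpha)\le|u|\le2-\rho$, so $N\alpha\le2M$ and $\beta\le3$.

Let $q(y)=e^y-1-y-y^2/2$. This has the sign of $y$, and $|q(y)|\ge c|y|^3$ for $y\ge-6$. Put $s=N\alpha/\nu$, so that $s\le M\beta/\nu\le s+1$. Then
$$H:=\frac{N^2q(2\alpha)-M^2q(-2\beta)}\nu\ \ge\ \frac{c\,(\nu s)^3}{\nu}\Big(\frac1N+\frac1M\Big)=cs^3.$$
By (18) and (19),
$$\begin{aligned}\log\Big|\frac{f(u)}{f(\rho)}\Big|&=n\alpha+m\beta-t(\Re u-\rho)\\&=\gamma_L\log4-x_L\nu(\alpha+\beta)+\tau_L\frac{N\alpha+M\beta}{\nu}\log4-\frac{\tau_L}2H\\&\le C(1+s)-\frac{\tau_L}2H\ \le\ C-cH.\end{aligned}$$
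On the other hand, the second line of (19) gives
$$|\hat u|^2\le2N\alpha^2+2M\beta^2+Nq(2\alpha)\le2(s+1)^2+H\le C(1+H).$$
The two bounds together prove the lemma. ∎

**Proof of Theorem 1.** By Propositions 2 and 3, Lemma 4 and dominated convergence, it remains to show that $\det(I+K)$ is uniformly bounded and converges for each $z$. The limit must be $\det(I-K_1)$ in the flat case and $\det(I-K_2)$ in the step case.

**Domination.** The inequality $|1+b|^2\le e^{2\Re b+|b|^2}$ gives $|\Phi(\xi)|\le e^{|\xi|^2/2}$. Also $|\Phi(0)-z|\ge3/4$. By Jensen's formula, at most $C(1+r^2)$ roots satisfy $|\hat w|\le r$. The weights $\epsilon(w)=e^{-c|\hat w|^2}$ therefore have a uniformly bounded sum over the roots, with uniformly small tails.

We have $|1-u|\le1-\rho$ and $|u|/\rho\le1+|\hat u|\le2|\hat u|$, so (9) gives $|\dot u|\le2\sigma$. Symmetrically, $|\dot v|\le2\sigma$. Also $|u-v|\ge2\sigma$. By Lemma 4, $T$ and $Y$ have bounded entries. By Lemma 5, the summand $k(u,v,u')$ in (5) then satisfies
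$$|k(u,v,u')|\le C\epsilon(u)\epsilon(v).$$

Now expand
$$\det(I+K)=\sum_{\ell\ge0}\frac1{\ell!}\sum_{u_1,\dots,u_\ell}\ \sum_{v_1,\dots,v_\ell}\det[k(u_i,v_i,u_j)]_{i,j=1}^\ell .$$
By Hadamard's inequality, each determinant is at most $C^\ell\ell^{\ell/2}\prod_i\epsilon(u_i)\epsilon(v_i)$ in modulus. So the series is uniformly bounded. Up to an arbitrarily small error, uniform in $L$, we may also restrict it to bounded $\ell$ and to roots with $\hat w$ in a fixed disc. It therefore suffices to find the limit of $k$ at such roots.

**Pointwise limit.** The zeros of $e^{-\xi^2/2}-z$ are simple and form the set $S_z\cup(-S_z)$. Choose the disc so that its boundary avoids them. By (8) and Hurwitz's theorem, the points $\hat u$ in the disc converge bijectively to the points of $S_z$ in the disc. Likewise, the points $\hat v$ converge bijectively to those of $-S_z$.

Let $\hat u\to\xi$, $\hat u'\to\xi'$ and $\hat v\to-\eta$, where $\xi,\xi',\eta\in S_z$. Integrating (10) gives
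$$f(\rho-\sigma\omega)/f(\rho)\to e^{x\omega+\gamma\omega^2/2-\tau\omega^3/3}$$
locally uniformly. Together with (9), Lemma 4 and $u-v=\sigma(\hat v-\hat u)$, this yields
$$\frac{f(u)}{f(v)}\frac{Q(u)R(v)\dot u}{u-v}\to-\frac{e^{\Psi_1(\xi)+\Psi_1(\eta)+\gamma(\xi^2-\eta^2)/2}}{\xi(\xi+\eta)},\qquad T(u',v)\to\frac{e^{h(\xi')+h(\eta)}}{\eta(\eta+\xi')}.$$

In the step case $Y=T$, so the limiting kernel is $-e^{-h(\xi)}K_2(\xi,\xi')e^{h(\xi')}$. It has the same principal minors as $-K_2$.

In the flat case $\gamma=0$. By (8), $\psi(u')/\psi(v)=e^{\theta_L/N}$ with $\theta_L\to(\eta^2-\xi'^2)/2$. This ratio is an $N$th root of unity, so $\theta_L\in2\pi i\mathbb Z$, and $\theta_L$ eventually equals its limit. For large $N$, the ratio is therefore 1 exactly when $\eta=\xi'$. Thus $Y(u',v)\to\mathbf 1\{\eta=\xi'\}$, and the limiting kernel is $-K_1$. ∎

## 6. The four theorems of Baik and Liu

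As in [BL18], let $\mathsf x_k(t)$ denote the particles labelled from left to right. Let $J_b(t)$ be the number of jumps from $b$ to $b+1$ up to time $t$. Fix $\tau>0$ and $s,\gamma\in\mathbb R$, and let $\rho$ stay in a compact subset of $(0,1)$. The label $k\in\{1,\dots,N\}$ and the site $b$ may depend on $L$. Put $\kappa=\chi^{2/3}t^{1/3}$.

**Corollary 6** ([BL18, Theorems 3.1–3.4]).

**Flat case.** *Fix $d\ge2$. Suppose that initially either the particles or the holes occupy exactly $d\mathbb Z$, and let $t=\tau L^{3/2}/\sqrt\chi$. Then the probabilities of both of the following events tend to $F_1(\tau^{1/3}s;\tau)$.*

**(a)** $J_b(t)\ge\chi t-s\kappa$.

**(b)** $\mathsf x_k(t)-\mathsf x_k(0)\ge(1-\rho)t-s\kappa/\rho$.

**Step case.** *Let $\mathsf x_j(0)=j-N$ for $1\le j\le N$. Then the probabilities of both of the following events tend to $F_2(\tau^{1/3}s;\tau,\gamma)$.*

**(c)** $\mathsf x_k(t)-\mathsf x_k(0)\ge(1-\rho)t-(1-\rho)L(1-k/N)-s\kappa/\rho$, *where*
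$$t=\frac L\rho\Big(\big\lfloor\tau\sqrt{\rho L/(1-\rho)}\big\rfloor+\gamma+o(1)+1-\frac kN\Big).$$

**(d)** $J_b(t)\ge\chi t-|b|/2+(1-2\rho)b/2-s\kappa$, *where*
$$-N-O(1)\le b\le M+O(1),\qquad t\sim\frac{\tau L^{3/2}}{\sqrt\chi},\qquad \frac{b-(1-2\rho)t}L\to\gamma\ \text{ modulo }1.$$

*Changing any threshold by $O(1)$ does not affect the limit.*

*Proof.* In every case $\tau_L\to\tau$ and $\kappa=\tau_L^{1/3}\nu$. So $x_L\to\tau^{1/3}s$ whenever
$$n+\rho a=\chi t-s\kappa+O(1).\tag{20}$$
For the currents, let $n_0$ be the largest $X$-label of a particle initially to the right of $b$. For a positive integer $r$, we have $J_b(t)\ge r$ exactly when particle $n_0+r$ is to the right of $b$ at time $t$.

(a) For $\rho=1/d$ we have $n_0=-\rho b+O(1)$ and $a=b+1$, so (20) holds. For $\rho=1-1/d$, apply this to the reflected process of holes.

(b) For $b\ge \mathsf x_k(0)$, the event $\mathsf x_k(t)>b$ says that $J_b(t)$ is at least the number of particles initially in $[\mathsf x_k(0),b]$. This number is $\rho(b-\mathsf x_k(0))+O(1)$, so (a) applies.

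(c) Here $\mathsf x_k=X_{N+1-k}+1$. Thus $n=N+1-k$ and
$$a=(1-\rho)t-\frac{N-k+s\kappa}\rho+O(1),$$
which gives (20). Also $\gamma_L=\rho t/L-(1-k/N)+o(1)\to\gamma$ modulo 1.

(d) Here $a=b$ and $n_0=(|b|-b)/2+O(1)$, which gives (20). The condition on $\gamma_L$ is the hypothesis. ∎

Both parts of [BL18, Theorem 3.4] are cases of (d). In the first, $\rho=\frac12+O(1/L)$, $b=\lfloor\gamma L\rfloor$ with $-\frac12<\gamma\le\frac12$, and $t=2\tau L^{3/2}$. Then $(1-2\rho)t/L\to0$, and the centering in (d) is $t/4-|b|/2+O(1)$.

In the second, $\rho$ stays away from $\frac12$ and
$$t=\frac L{|1-2\rho|}\Big\lfloor\frac{|1-2\rho|\,\tau\sqrt L}{\sqrt\chi}\Big\rfloor+\frac{b-\gamma L}{1-2\rho}.$$
Then $(b-(1-2\rho)t)/L\in\gamma+\mathbb Z$ exactly.
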